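# On finite type 3-manifold invariants: the vanishing theorem over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine proved that the rational graded space of Ohtsuki's finite type invariants of integral homology 3-spheres ($\mathbb ZHS$ for short) vanishes in degrees not divisible by 3. Later work extended this to coefficients in which 2 is invertible. We prove it for all coefficient groups. We show moreover that, over $\mathbb Z$, Ohtsuki's filtration is the boundary link filtration reindexed, and we give an exact formula for both in terms of the Goussarov–Habiro filtration. This settles the torsion conjecture for Ohtsuki's filtration in all degrees prime to 3, and reduces the other degrees to a conjecture about trivalent graphs. We also show that type $3m+2$ invariants of $\mathbb ZHS$, with any coefficients, give type $2m$ invariants of knots, which is optimal.

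**Contents.** 1. Introduction. 2. The Torelli group and the Johnson kernel. 3. Relations with finite type invariants of $\mathbb ZHS$. 4. A comment on the remaining degrees.

## 1. Introduction

**1.1. History.** Let $\mathcal M$ be the free abelian group on the set of oriented $\mathbb ZHS$. It carries three classical decreasing filtrations:

- Ohtsuki's filtration $\mathcal F^{as}_*$, defined by surgery on algebraically split links [Oh1];
- Garoufalidis' filtration $\mathcal F^b_*$, defined by surgery on boundary links [Ga];
- the Goussarov–Habiro filtration $\mathcal F^Y_*$, defined by surgery on Y-graphs [GGP], [Ha].

Put $\mathcal G_n=\mathcal F^{as}_n/\mathcal F^{as}_{n+1}$. Garoufalidis and Levine [GL1] showed that $\mathcal G_n\otimes\mathbb Q=0$ unless $3\mid n$. The remaining rational spaces were identified with spaces of trivalent graphs in [GO] and [Le]. The first rational comparisons of different filtrations are in [GL2] and [GL3].

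The best result on coefficients that we know is due to Garoufalidis, Goussarov and Polyak [GGP]. It says that the three theories agree, after reindexing, once 2 is inverted. In particular $\mathcal G_n\otimes\mathbb Z[1/2]=0$ unless $3\mid n$.

The prime 2 cannot be removed from that comparison. The group $\mathcal F^Y_n/\mathcal F^Y_{n+1}$ has 2-torsion for every $n>0$, beginning with the class detected by the Rochlin invariant. For $\mathcal F^{as}_*$ and $\mathcal F^b_*$, on the other hand, all graded quotients are conjectured to be torsion free [Oh2, Conjecture 10.7].

**1.2. Statement of results; plan of the proof.** Connected sum makes $\mathcal M$ a commutative ring with unit $1=S^3$. Let $P$ be the Poincaré sphere and put $\delta=1-P$. Our main result (theorem 4) is that, over $\mathbb Z$ and for every $m\ge1$,

$$\mathcal F^{as}_{3m-2}=\mathcal F^{as}_{3m-1}=\mathcal F^{as}_{3m}=\mathcal F^b_m=\sum_{j=0}^m\delta^j\,\mathcal F^Y_{2m-2j}.$$

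Thus $\mathcal G_n=0$ unless $3\mid n$.

Garoufalidis and Levine also showed that rational type $5m+1$ invariants of $\mathbb ZHS$ give type $4m$ invariants of knots. Habegger [Hg] obtained the optimal rational statement (see [Le, Proposition 4.8]). We prove the optimal statement for all coefficients (corollary 3.8).

We do not prove that $\mathcal G_{3m}$ is torsion free. Theorem 6 shows that this would follow from the corresponding conjecture on trivalent graphs [Oh2, Conjecture 10.8].

Section 2 is group theory. We filter the stable Torelli group so that the Johnson kernel has weight two (theorem 1), and we find generators involving few handles (theorem 2). In section 3.2 we estimate alternating sums of Torelli surgeries by their total weight (theorem 3). In section 3.3 we convert an $n$ component algebraically split link into Torelli surgeries of total weight at least $2n/3$. Section 3.4 treats knots.

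**1.3. Acknowledgment.** Several ingredients are borrowed.

- Proposition 2.2 is due to Faes, Massuyeau and Sato [FMS]. We include a short proof of the stable version that we need.
- Generation of the Torelli group by elements supported on three handles is due to Putman [Pu] and Church–Putman [CP].
- Separating surgeries by crossing changes, while collecting commutators, follows Stanford [St] and Habiro [Ha].
- The count in proposition 3.5 adapts the comparison of edges and vertices in [GL1] and [GGP].

Related gains of degree over $\mathbb Z$, for claspers with special leaves, appear in [GGP] and [Me]. A rational relative of theorem 5 appears in [HO].

## 2. The Torelli group and the Johnson kernel

**2.1. Preliminaries on the Torelli group.** Unless stated otherwise, a *surface* is compact, connected and oriented, with one boundary component. The Torelli group $\mathcal T(F)$ consists of the mapping classes of $F$, fixing $\partial F$, that act trivially on $H_1(F)$. We write $G=G_1\supset G_2\supset\cdots$ for the lower central series of a group $G$.

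Let $\Sigma$ be a half-infinite strip with one-holed tori $Z_1,Z_2,\dots$ attached along disjoint arcs of its boundary. We call these the *handles*. The handle $Z_i$ carries curves $\alpha_i,\beta_i$ whose classes $a_i,b_i\in H=H_1(\Sigma)$ satisfy $a_i\cdot b_i=1$. We call the $a_i$ and $b_i$ the *basis vectors*.

For a finite set $S$ of handles, let $\Sigma_S$ be the union of these handles with a long compact piece of the strip. Put
$$\mathcal T=\bigcup_S\mathcal T(\Sigma_S),\qquad \mathfrak g_k=\mathcal T_k/\mathcal T_{k+1}.$$
Then $\bigoplus\mathfrak g_k$ is a Lie ring generated by $\mathfrak g_1$.

Let $B$ be the commutative $\mathbb Z/2$-algebra with generators $\bar u$ ($u\in H$) and relations $\bar u^2=\bar u$ and $\overline{u+v}=\bar u+\bar v+u\cdot v$. Let $B_k$ be its subspace of polynomials of degree at most $k$. We use the following results of Johnson [J1], [J2], [J3]. They hold for every surface of genus at least 3 and are natural for inclusions of surfaces, so they hold for $\Sigma$.

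(J1) The Johnson and Birman–Craggs homomorphisms $(\tau,\sigma)$ identify the abelianized Torelli group with the group of pairs in $\Lambda^3H\oplus B_3$ whose two entries have the same image in $\Lambda^3(H/2H)\cong B_3/B_2$.

(J2) The Johnson kernel $\mathcal K=\ker\tau$ is generated by twists on bounding simple closed curves. Its image $B_2\subset\mathfrak g_1$ is generated by the classes $\bar a\bar b$ with $a\cdot b=1$. Such a class is represented by the twist on the boundary of a one-holed torus with homology basis $a,b$.

(J3) Suppose two curves in the class $u$ cobound a genus one subsurface with symplectic pair $a,b$. Their bounding pair map has class $(\pm a\wedge b\wedge u,\ \bar a\bar b(\bar u+1))$.

For $u,v,w\in H$ put
$$t(u,v,w)=(u\wedge v\wedge w,\ \bar u\bar v\bar w)\in\mathfrak g_1 .$$
This symbol changes sign when two entries are exchanged, and $t(u,u,v)=\bar u\bar v$. It is additive in the following sense:
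$$t(u+u',v,w)=t(u,v,w)+t(u',v,w)\qquad\text{if }u\cdot u'=0. \tag{1}$$
By (J1), $\mathfrak g_1$ is generated by $B_2$ and the symbols whose entries are three distinct basis vectors.

**2.2. The study of commutators.**

**Lemma 2.1.** *If $u_i\cdot u_j=0$ whenever $i\le3<j$, then $[t(u_1,u_2,u_3),t(u_4,u_5,u_6)]=0$ in $\mathfrak g_2$.*

*Proof.* Choose six handles not involved in the $u_i$, and call their bases $e_i,e_i^*$. Write $u_i=(u_i+e_i)-e_i$. By (1), it suffices to treat vectors $w_1,\dots,w_6$ with each $w_i$ equal to $u_i+e_i$ or to $e_i$.

Let $V$ be the span of the $w_i,e_i^*$ with $i\le3$, and let $V'$ be the span of those with $i>3$. These are orthogonal unimodular lattices of rank six. Since the mapping class group maps onto the symplectic group, they are the homology groups of two disjoint genus three subsurfaces. By (J1) and naturality, the two symbols have representatives supported in these subsurfaces. The representatives commute. □

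**Proposition 2.2** ([FMS]). $[\mathcal K,\mathcal T]\subset\mathcal T_3$.

*Proof.* By (J2) and naturality, it is enough to show that $[\kappa,\mathfrak g_1]=0$ for
$$\kappa=\bar a_1\bar b_1=t(a_1,a_1,b_1).$$
Let $H'$ be spanned by the handles other than $Z_1$. We have $\overline{a_2+b_2}+\bar a_2+\bar b_2=1$ and $t(z,u,u)=\bar z\bar u$. It follows that $\mathfrak g_1$ is generated by $\kappa$ and the elements
$$t(u,v,w),\quad t(a_1,b_1,u),\quad t(b_1,u,v),\quad t(a_1,u,v)\qquad(u,v,w\in H'),$$
where in the second kind $u$ may be taken to be a basis vector.

Lemma 2.1 deals with the first kind. For the second, (J3) shows that $\pm t(a_1,b_1,u)+\kappa$ is represented by a bounding pair map whose curves miss $Z_1$. This map commutes with the twist around $Z_1$. The fourth kind reduces to the third by the symplectic map $a_1\mapsto b_1\mapsto-a_1$, which fixes $\kappa$.

For the third kind, put $x_1=a_1$ and $x_1^*=b_1$. Let $x_2,x_2^*$ and $x_3,x_3^*$ be the bases of two further handles not involved in $u,v$. For $p,q$ in the span of the $x_i$, and $r$ in the span of the $x_i^*$, set
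$$(p,q\mid r)=[t(p,q,b_1),\,t(r,u,v)].$$
This is trilinear by (1), and skew in $p,q$. By lemma 2.1 it vanishes when $p\cdot r=q\cdot r=0$. We must show that $(x_1,x_1\mid x_1^*)=0$.

For $\{i,j,k\}=\{1,2,3\}$, expanding $(x_i+x_k,x_j\mid x_i^*-x_k^*)=0$ gives
$$(x_i,x_j\mid x_i^*)=(x_k,x_j\mid x_k^*).$$
Call this common value $c_j$. With $r=x_1^*-x_2^*-x_3^*$ we now get
$$\begin{aligned}
0&=(x_1+x_2,\,x_1+x_3\mid r)\\
&=(x_1,x_1\mid r)+(x_1,x_3\mid r)+(x_2,x_1\mid r)+(x_2,x_3\mid r)\\
&=(x_1,x_1\mid x_1^*)+(c_3+c_1)+(-c_2-c_1)+(c_2-c_3).
\end{aligned}$$
Hence $(x_1,x_1\mid x_1^*)=0$. □

Define subgroups of $\mathcal T$ by
$$N_{2k-1}=\mathcal T_{2k-1},\qquad N_{2k}=\mathcal T_{2k}\,\mathcal K_k\qquad(k\ge1).$$
They are normalized by all mapping classes. We have $N_1=\mathcal T$ and $N_2=\mathcal K$.

**Theorem 1.** *For all $v,w\ge1$ we have $[N_v,N_w]\subset N_{v+w}$ and $N_w\subset\mathcal T_{2\lceil w/2\rceil-1}$.*

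*Proof.* For normal subgroups $U,V,W$ of a group we have
$$[[U,V],W]\subset[[V,W],U]\,[[W,U],V].$$
Starting from proposition 2.2, induction on $k$ gives $[\mathcal K,\mathcal T_k]\subset\mathcal T_{k+2}$. Induction on $j$ then gives $[\mathcal K_j,\mathcal T_k]\subset\mathcal T_{k+2j}$.

Together with $[\mathcal T_j,\mathcal T_k]\subset\mathcal T_{j+k}$ and $[\mathcal K_j,\mathcal K_k]\subset\mathcal K_{j+k}$, this proves the first claim. The second follows from $\mathcal K_k\subset[\mathcal K_{k-1},\mathcal T_1]\subset\mathcal T_{2k-1}$ for $k\ge2$. □

Note that we only obtain $\mathcal K_k\subset\mathcal T_{2k-1}$. The missing degree will be recovered in lemma 3.1.

**2.3. Determining small generators.** Mark finitely many handles. Let $Q^{(d)}$ be the subgroup generated by the groups $\mathcal T(\Sigma_S)$ for which $S$ contains at most $d$ marked handles.

**Theorem 2.** *For every $q$ we have $\mathcal T=Q^{(3)}\mathcal T_q$ and $\mathcal K\subset Q^{(2)}\mathcal T_q$.*

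*Proof.* By (J1), $Q^{(3)}$ maps onto $\mathfrak g_1$. Also by (J1), the image $\mathfrak p_1$ of $Q^{(2)}$ contains $B_2$, and it contains every symbol in basis vectors that has an entry from an unmarked handle. This proves the theorem for $q\le2$.

Put $\mathfrak p_{k+1}=[\mathfrak p_1,\mathfrak p_k]$. It suffices to prove that $\mathfrak p_k=\mathfrak g_k$ for $k\ge2$, since then $\mathcal T_k\subset Q^{(2)}\mathcal T_{k+1}$ for all $k\ge2$.

First let $k=2$. By proposition 2.2, $\mathfrak g_2$ is generated by the brackets
$$\xi=[t(u_1,u_2,u_3),t(v_1,v_2,v_3)]$$
in which each triple consists of distinct basis vectors. We show that $\xi\in\mathfrak p_2$ by induction on the number $c$ of pairs $(i,j)$ with $u_i\cdot v_j\ne0$. If $c=0$, lemma 2.1 gives $\xi=0$.

Suppose $c>0$. Each $u_i$ and each $v_j$ occurs in at most one such pair. For each pair choose a new unmarked handle with basis $e,e^*$. Replace $u_i$ by $u_i+e$ and $v_j$ by $v_j\pm e^*$, with the sign that makes them orthogonal. The resulting bracket is zero by lemma 2.1.

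Expand that bracket by (1). One term is $\xi$. A term with new vectors on both sides lies in $[\mathfrak p_1,\mathfrak p_1]$. A term with new vectors on one side only has a smaller value of $c$. Hence $\xi\in\mathfrak p_2$.

In particular $[\mathfrak g_1,\mathfrak p_1]\subset\mathfrak p_2$. The Jacobi identity gives
$$[\mathfrak g_1,\mathfrak p_{k+1}]\subset[\mathfrak p_2,\mathfrak p_k]+[\mathfrak p_1,[\mathfrak g_1,\mathfrak p_k]],$$
so $[\mathfrak g_1,\mathfrak p_k]\subset\mathfrak p_{k+1}$ for all $k$, by induction. Since $\mathfrak g_{k+1}=[\mathfrak g_1,\mathfrak g_k]$, a last induction gives $\mathfrak g_k=\mathfrak p_k$ for $k\ge2$. □

## 3. Relations with finite type invariants of $\mathbb ZHS$

**3.1. Preliminaries on finite type 3-manifold invariants.** Let $X=(X_1,\dots,X_r)$ be a family of surgeries with disjoint supports in a $\mathbb ZHS$ $M$. Assume that every subfamily $X_J$ produces a $\mathbb ZHS$ $M_{X_J}$. The *bracket* of $X$ is
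$$[M;X]=\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}M_{X_J}\in\mathcal M.$$
For two disjoint families $X$ and $Y$, inclusion and exclusion gives
$$[M_Y;X]=\sum_J(-1)^{|J|}[M;X,Y_J]. \tag{2}$$

A link is *admissible* if its linking numbers vanish and its framings are $\pm1$. The groups $\mathcal F^{as}_n$, $\mathcal F^b_n$ and $\mathcal F^Y_n$ are spanned by the brackets of, respectively:

- admissible links with $n$ components;
- admissible links with $n$ components that bound disjoint Seifert surfaces;
- families of $n$ disjoint Y-graphs.

Each filtration is decreasing and satisfies $\mathcal F_i\mathcal F_j\subset\mathcal F_{i+j}$. An invariant with values in an abelian group has *type $n$* if its linear extension vanishes on $\mathcal F^{as}_{n+1}$.

Let $\mathcal A_k$ be the abelian group generated by vertex-oriented trivalent graphs with $2k$ vertices and no looped edges, modulo the AS and IHX relations. Cutting each edge of such a graph $\Gamma$ into a Hopf pair of leaves gives $2k$ Y-graphs in $S^3$. Let $\psi(\Gamma)$ be their bracket.

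We orient $P$ so that it is obtained from $S^3$ by surgery on the standard Y-graph with three unlinked, unknotted, unit-framed leaves. We use three published facts, all valid over $\mathbb Z$.

(A) [GGP, §1.8] $\mathcal F^Y_{2m}\subset\mathcal F^{as}_{3m}\cap\mathcal F^b_m$.

(B) [GGP, Theorem 4.13], [AL, §2.3] The maps $\Gamma\mapsto\delta^{n-2k}\psi(\Gamma)$ define a surjective homomorphism
$$\bigoplus_{2k\le n}\mathcal A_k\longrightarrow\mathcal F^Y_n/\mathcal F^Y_{n+1}.$$
Moreover $2\delta\in\mathcal F^Y_2$.

(C) [AL, §3.1] Suppose each of $n$ disjoint surgeries replaces a handlebody $A$ by a handlebody with the same boundary and the same Lagrangian $\ker(H_1(\partial A)\to H_1(A))$. Then their bracket lies in $\mathcal F^Y_n$.

Define
$$\mathcal J_m=\sum_{j=0}^m\delta^j\mathcal F^Y_{2m-2j},$$
and put $\mathcal J_m=\mathcal M$ for $m<0$. This is a decreasing filtration with $\mathcal J_i\mathcal J_j\subset\mathcal J_{i+j}$.

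**Lemma 3.1.** *For $m\ge1$ we have $\mathcal F^Y_{2m-1}\subset\mathcal J_m\subset\mathcal F^{as}_{3m}\cap\mathcal F^b_m$.*

*Proof.* For odd $n$, every generator in (B) has a factor $\delta$. So $\mathcal F^Y_{2m-1}\subset\delta\mathcal F^Y_{2m-2}+\mathcal F^Y_{2m}$, which gives the first inclusion.

The manifold $P$ is obtained by unit-framed surgery on the Borromean rings, whose proper sublinks are trivial. It is also obtained by unit-framed surgery on a trefoil. Hence $\delta\in\mathcal F^{as}_3\cap\mathcal F^b_1$, and the second inclusion follows from (A). □

**3.2. Torelli surgery and 3-manifold invariants.**

**Definition 3.2.** A *Torelli surgery* in $M$ is a pair $(F,f)$, where $F\subset M$ is a surface and $f\in\mathcal T(F)$. It is performed by cutting along $F$ and regluing by $f$. It has *weight $w$* if $f\in N_w$ under one, and hence every, orientation-preserving embedding of $F$ in $\Sigma$.

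Weights are lower bounds, and every Torelli surgery has weight 1. We record some standard properties.

(a) Enlarging $F$ and extending $f$ by the identity does not change the surgery. In particular we may add small handles to $F$, so any identity in $\mathcal T$ can be realized in $M$. Surgeries by $f$ and $f'$ on parallel copies of $F$ compose to surgery by $ff'$.

(b) The surgery replaces the handlebody $F\times I$ by one with the same Lagrangian. By Mayer–Vietoris, it preserves the first homology of every submanifold containing $F\times I$, together with the classes of curves outside $F\times I$. So it takes a $\mathbb ZHS$ to a $\mathbb ZHS$, and it preserves linking numbers.

(c) The inverse of a Torelli surgery is a Torelli surgery. A sequence of Torelli surgeries in the complement of a link can be made into a disjoint family there. Indeed, surfaces and reglued handlebodies are neighborhoods of graphs, so they can be isotoped off one another.

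(d) Surgery on a Y-graph is a Torelli surgery [Mat], [Mas]. Unit-framed surgery on the boundary of a surface $F$ is the Torelli surgery given by the twist on $\partial F$ or its inverse, so it has weight 2.

(e) If $f_j\in\mathcal T_{k_j}$, the bracket of disjoint surgeries $(F_j,f_j)$ lies in $\mathcal F^Y_{\sum k_j}$. To see this, enlarge $F_j$ so that $f_j\in\mathcal T(F_j)_{k_j}$. Then $1-f_j$ is an integral combination of products of $k_j$ factors $1-g$ with $g\in\mathcal T(F_j)$. Place these factors on parallel copies of $F_j$ and apply (C).

**Lemma 3.3.** *Every admissible link $L$ in a $\mathbb ZHS$ $M$ is obtained from a unit-framed trivial link $O\subset S^3$ by a family of disjoint Torelli surgeries in $S^3\setminus O$.*

*Proof.* By Matveev's theorem [Mat], Y-surgeries convert $M$ to $S^3$. They may be chosen disjoint from $L$, and by (b) the link remains admissible. By [MN], an algebraically split link in $S^3$ is converted to the trivial link by $\Delta$-moves. A $\Delta$-move is a Y-surgery in the link complement [GGP, Lemma 2.1]. Now use (c) and (d). □

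**Theorem 3.** *Let $X_1,\dots,X_r$ be disjoint Torelli surgeries of weights $w_1,\dots,w_r$ in a $\mathbb ZHS$ $M$. If $w=\sum w_j\ge2m-1$, then $[M;X]\in\mathcal J_m$.*

*Proof.* Write $X_j=(F_j,f_j)$. For $m\le0$ there is nothing to prove. We use induction on $m$; for fixed $m$, downward induction on $w$; and for fixed $m$ and $w$, induction on $r$.

By theorem 1 and (e), the bracket lies in $\mathcal F^Y_{\lceil w/2\rceil}$. This settles the case $w\ge4m$. If $r=1$, the same two facts and lemma 3.1 give
$$[M;X_1]\in\mathcal F^Y_{2\lceil w_1/2\rceil-1}\subset\mathcal J_{\lceil w_1/2\rceil}. \tag{3}$$
So assume $r\ge2$.

*Step 1: we may take $M=S^3$.* By lemma 3.3 for the empty link, $M=S^3_Y$ for a family $Y$ of Torelli surgeries. By (c) we may take $Y$ disjoint from $X$. In equation (2), the terms with $J\ne\emptyset$ have total weight greater than $w$. They lie in $\mathcal J_m$ by induction.

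*Step 2: we may change crossings.* Draw the $F_j$ as disks with thin bands, so that projection to a plane is an orientation-preserving immersion on each. Consider a square in which a band of $F_1$ crosses a band of $F_j$, with $j\ne1$.

Plumb $F_1$ and $F_j$ together along this square. Attach further bands, missing the other surfaces, until the boundary is connected. Call the resulting surface $F$. The two possible crossings are obtained by pushing $F_1$ and $F_j$ to different levels of $F\times I$, in the two possible orders.

Define a linear map $\phi:\mathbb Z[\mathcal T(F)]\to\mathcal M$ by letting $\phi(g)$ be the bracket of the other $r-2$ surgeries in $S^3_{(F,g)}$. The brackets before and after the crossing change are
$$\phi\big((1-f_1)(1-f_j)\big)\quad\text{and}\quad\phi\big((1-f_j)(1-f_1)\big).$$
Put $h=f_1f_jf_1^{-1}f_j^{-1}$ and $g=f_jf_1$. The difference of the two brackets is
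$$\phi(f_1f_j-f_jf_1)=\phi\big((1-h)(1-g)\big)-\phi(1-h).$$

By theorem 1, $h$ has weight $w_1+w_j$. So the first term on the right is a bracket of total weight $w+1$. The second is a bracket of $r-1$ surgeries of total weight $w$. Both lie in $\mathcal J_m$ by induction.

*Step 3: the split case.* After finitely many crossing changes, $F_1$ lies above the other surfaces and is separated from them by a sphere. Then
$$[S^3;X]=[S^3;X_1]\cdot[S^3;X_2,\dots,X_r].$$
Put $m_1=\lceil w_1/2\rceil\ge1$. The first factor lies in $\mathcal J_{m_1}$ by (3). The second has total weight at least $2(m-m_1)-1$, so it lies in $\mathcal J_{m-m_1}$ by induction on $m$. The product lies in $\mathcal J_m$. □

**3.3. A vanishing theorem over the integers.** Let $O=O_1\cup\dots\cup O_n\subset S^3$ be a unit-framed trivial link. Fix disjoint spanning disks $D_1,\dots,D_n$, with union $D$. A family of disjoint Torelli surgeries in $S^3\setminus O$ is *$d$-small* if each of its surfaces meets at most $d$ of these disks.

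**Lemma 3.4.** *Let $X$ be a family of disjoint Torelli surgeries in $S^3\setminus O$, and let $m\ge1$. There is a 3-small family $X'$ such that*
$$[S^3_X;O]\equiv[S^3_{X'};O]\pmod{\mathcal J_m}.$$
*If all members of $X$ have weight 2, then $X'$ can be chosen 2-small.*

*Proof.* Isotope the surface $F$ of each member $(F,f)$ to a thin neighborhood of a graph transverse to $D$. The handlebody $A=F\times[0,1]$ then meets $D$ in meridian disks of its bands. Regard $F$ as $F\times\{1\}$.

Attach thin 1-handles to $A$ along $F\times\{0\}$, missing $D$, to obtain a handlebody $A'$ for which $\partial A'\setminus D$ is connected. This can be done for all members at once, keeping the handlebodies disjoint. Remove from $\partial A'$ a small open disk missing $F\cup D$, and call the result $F'$.

Now $F\subset F'$, and $F'\cap D$ is a system of disjoint simple closed curves with connected complement. So $F'$ can be identified with a surface $\Sigma_S$ in such a way that these curves become curves $\beta_i$ on distinct handles. Mark those handles.

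Put $d=3$, or $d=2$ if all members have weight 2. After adding unmarked handles away from $D$, theorem 2 gives
$$f=f_1\cdots f_s\,h.$$
Here $h\in\mathcal T_{2m}$, and each $f_j$ is supported on a surface $\Sigma_{S_j}$ with at most $d$ marked handles. Place the factors on parallel copies of $F'$, in a collar that meets $D$ in a product. The copy of $\Sigma_{S_j}$ carrying $f_j$ then meets at most $d$ disks.

Finally, delete the factors $h$ one at a time. By (e), each deletion changes each term of the bracket by an element of $\mathcal F^Y_{2m}\subset\mathcal J_m$. □

**Proposition 3.5.** *If $X$ is $d$-small and $n>d(m-1)$, then $[S^3_X;O]\in\mathcal J_m$.*

*Proof.* Write $X_j=(F_j,f_j)$. By equation (2), it suffices to show that $[S^3;X_J,O]\in\mathcal J_m$ for every subfamily $X_J$.

Suppose some $D_i$ misses all $F_j$ with $j\in J$. Then surgery on $O_i$ changes none of the manifolds involved, and the bracket is zero. So assume that every disk meets some $F_j$ with $j\in J$.

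Call $D_i$ *private* to $j\in J$ if $F_j$ is the only surface of $X_J$ that meets it. Let $J_2$ be the set of $j\in J$ having a private disk, and put $J_1=J\setminus J_2$. Let each disk share one unit equally among the surfaces of $X_J$ that meet it. A member of $J_1$ receives at most $d/2$, and a member of $J_2$ at most $d$. Hence $n\le\frac d2(|J_1|+2|J_2|)$, and so
$$|J_1|+2|J_2|\ge2m-1. \tag{4}$$

For each $j\in J_2$ choose a private disk $D_{i(j)}$. Let $O^*$ be the link formed by their boundaries. Expand the bracket over the components of $O\setminus O^*$ and over the members of $J_2$. It becomes a signed sum of terms
$$[M';X_{J_1},O^*],$$
where $M'$ is obtained from $S^3$ by surgery on a sublink of $O\setminus O^*$ and on $X_{J'}$, for some $J'\subset J_2$.

If $j\in J_2\setminus J'$, the disk $D_{i(j)}$ misses all the other surgeries, and the term is zero. So let $J'=J_2$.

For $j\in J_2$, let $R_j$ be a thin regular neighborhood of $F_j\cup D_{i(j)}$. Because the chosen disks are private, the $R_j$ are pairwise disjoint and miss the surfaces of $X_{J_1}$. They also miss $O\setminus O^*$.

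The longitude of $O_{i(j)}$ is null-homologous in $R_j\setminus O_{i(j)}$. By (b), this remains true after the surgery $X_j$. So $O_{i(j)}$ bounds a Seifert surface in the surgered $R_j$, and its framing is $\pm1$ relative to that surface.

By (d), the surgeries on $O^*$ are therefore Torelli surgeries of weight 2 in $M'$. They are disjoint from one another and from $X_{J_1}$. By inequality (4) and theorem 3, the term lies in $\mathcal J_m$. □

**Theorem 4.** *For every $m\ge1$ the following subgroups of $\mathcal M$ are equal:*
$$\mathcal F^{as}_{3m-2}=\mathcal F^{as}_{3m-1}=\mathcal F^{as}_{3m}=\mathcal F^b_m=\sum_{j=0}^m\delta^j\mathcal F^Y_{2m-2j}.$$

*Proof.* Let $L$ be an admissible link with $3m-2$ components in a $\mathbb ZHS$ $M$. By lemma 3.3, $[M;L]=[S^3_X;O]$ for some family $X$. Modulo $\mathcal J_m$ we may take $X$ to be 3-small, by lemma 3.4. Since $3m-2>3(m-1)$, proposition 3.5 gives $[M;L]\in\mathcal J_m$. With lemma 3.1 we obtain
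$$\mathcal F^{as}_{3m-2}\subset\mathcal J_m\subset\mathcal F^{as}_{3m}\subset\mathcal F^{as}_{3m-1}\subset\mathcal F^{as}_{3m-2}.$$

By (d), an admissible boundary link with $m$ components is a family of disjoint Torelli surgeries of total weight $2m$. Theorem 3 gives $\mathcal F^b_m\subset\mathcal J_m$, and lemma 3.1 gives the reverse inclusion. □

**Corollary 3.6.** *We have $\mathcal G_n=0$ unless $3\mid n$, and $\mathcal G_{3m}=\mathcal F^b_m/\mathcal F^b_{m+1}$. Every type $3m+2$ invariant of $\mathbb ZHS$, with values in any abelian group, has type $3m$.*

*Remark* 3.7. The powers of $\delta$ in theorem 4 are needed. In fact $\mathcal F^{as}_{3m}/\mathcal F^Y_{2m}$ has exponent exactly $2^m$.

It is killed by $2^m$ because $2\delta\in\mathcal F^Y_2$. For the converse, let $\mu$ be the Rochlin invariant, and let $\epsilon:\mathcal M\to\mathbb Z$ be the ring homomorphism $M\mapsto(-1)^{\mu(M)}$. Since $\mu$ vanishes on $\mathcal F^Y_2$, it is affine on every cube of Y-surgeries. So $\epsilon$ sends a bracket of $n$ Y-graphs to a product of $n$ even numbers, and $\epsilon(\mathcal F^Y_{2m})\subset2^{2m}\mathbb Z$. But $\epsilon(2^{m-1}\delta^m)=2^{2m-1}$.

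**3.4. From knots to 3-manifolds.** Theorem 7 of [GL1] says that an admissible link in $S^3$ with a trivial sublink of $4m+1$ components has its bracket in $\mathcal F^{as}_{5m+2}\otimes\mathbb Q$. We sharpen it as follows.

**Theorem 5.** *If an admissible link $L\subset S^3$ has a trivial sublink $O$ with $2m+1$ components, then $[S^3;L]\in\mathcal F^{as}_{3m+3}$.*

*Proof.* The bracket is a signed sum of the brackets $[S^3_{L'};O]$ over the sublinks $L'$ of $L\setminus O$. Perform the surgery on $L'$ one component at a time. At each stage, the next component is unit-framed and has linking number zero with each component of $O$. It therefore bounds a Seifert surface missing $O$.

By (c) and (d), the surgery on $L'$ is thus given by a family of disjoint Torelli surgeries of weight 2 in $S^3\setminus O$. Apply lemma 3.4 and proposition 3.5 with $d=2$, and with $m+1$ in place of $m$. Since $2m+1>2m$, we get $[S^3_{L'};O]\in\mathcal J_{m+1}=\mathcal F^{as}_{3m+3}$. □

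**Corollary 3.8.** *Let $v$ be a type $3m+2$ invariant of $\mathbb ZHS$ with values in any abelian group. Then $K\mapsto v(S^3_{K,+1})$ is a Vassiliev invariant of type $2m$. This bound is optimal.*

*Proof.* Any $2m+1$ crossing changes on $K$ are realized by surgery on a unit-framed trivial link $O$ whose components have linking number zero with $K$. The alternating sum of the knot invariant over these crossing changes is
$$\pm v\big([S^3;O]-[S^3;K\cup O]\big).$$
It vanishes by theorem 5.

For optimality, the Casson invariant $\lambda$ has type 3 [Oh1], so $\lambda^m$ has type $3m$. It induces the $m$-th power of the coefficient of $z^2$ in the Conway polynomial, which has degree exactly $2m$. □

## 4. A comment on the remaining degrees

Corollary 3.6 proves [Oh2, Conjecture 10.7] for Ohtsuki's filtration in every degree prime to 3. It also shows that the algebraically split and boundary link versions of that conjecture are equivalent. What is left is the group $\mathcal G_{3m}$.

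Let $\Theta$ be the theta graph, which generates $\mathcal A_1$. Let $\mathcal A^0_k$ be the subgroup of $\mathcal A_k$ spanned by the graphs with no $\Theta$ component. It is a direct summand, since AS and IHX preserve the number of vertices in each component.

**Theorem 6.** *The homomorphism*
$$\bigoplus_{k\le m}\mathcal A^0_k\longrightarrow\mathcal G_{3m},\qquad\Gamma\mapsto\delta^{m-k}\psi(\Gamma),$$
*is onto and has finite kernel. If $\mathcal A_k$ is torsion free for all $k\le m$, it is an isomorphism and $\mathcal G_{3m}$ is free abelian.*

*Proof.* By theorem 4, $\mathcal G_{3m}=\mathcal J_m/\mathcal J_{m+1}$. The map is well defined by (B), because $\mathcal F^Y_{2k+1}\subset\mathcal J_{k+1}$.

Consider the generators of $\mathcal F^Y_{2k}/\mathcal F^Y_{2k+1}$ given by (B). Those of the form $\delta^{2i}\psi(\Gamma)$ with $i\ge1$ lie in $\mathcal J_{k+i}\subset\mathcal J_{k+1}$. Hence $\mathcal F^Y_{2k}$ is spanned modulo $\mathcal J_{k+1}$ by the $\psi(\Gamma)$ with $\Gamma\in\mathcal A_k$. So $\mathcal G_{3m}$ is spanned by the elements $\delta^{m-k}\psi(\Gamma)$ with $\Gamma\in\mathcal A_k$ and $k\le m$.

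It remains to eliminate $\Theta$ components. Since $2\delta\in\mathcal F^Y_2$, there is an integer $c$ with
$$2\delta\equiv c\,\psi(\Theta)\pmod{\mathcal J_2}.$$
The Casson invariant vanishes on $\mathcal J_2=\mathcal F^{as}_4$ and equals $\pm1$ on $\delta$. It is even on $\psi(\Theta)\in\mathcal F^Y_2$, because it reduces modulo 2 to the Rochlin invariant. Therefore $c=\pm1$. The map $\psi$ takes split unions to products, so each $\Theta$ component may be replaced by a factor $\pm2\delta$. This proves surjectivity.

By [Le], $\mathcal G_{3m}$ has the same rank as $\mathcal A_m$. The source of our map also has this rank, because
$$\mathcal A_m\otimes\mathbb Q=\bigoplus_{k\le m}\Theta^{m-k}\mathcal A^0_k\otimes\mathbb Q.$$
The source is finitely generated, so the kernel is finite. It is zero if the source is torsion free. □

Thus the conjecture that the groups $\mathcal A_k$ are torsion free [Oh2, Conjecture 10.8] implies the whole of Conjecture 10.7, for both filtrations. We have neither proved nor disproved that combinatorial conjecture.
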